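# The exact limits of Chatterjee's rank correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ansari and Fuchs proved that Chatterjee's rank correlation ξ converges if the Markov products converge weakly and the ranges of the response distribution functions converge. We strengthen this to an inequality with an optimal tie term, and we prove a converse for each hypothesis. We also determine exactly which limits of ξ are possible when either hypothesis is dropped, for every limit law. Finally, we show that ξ is weakly continuous on all atomless nonsingular elliptical laws.

## 1. Setting and known results

A *pair* $(Y,X)$ consists of a non-degenerate real response $Y$ and a random vector $X$. Write $\mu,F,Q$ for the law, distribution function and quantile function of $Y$, and $\kappa=\mathcal L(Y\mid X)$ for the random conditional law. Let $Y'$ be a conditionally independent copy of $Y$ given $X$. The law of $(Y,Y')$ is the *Markov product*. Chatterjee's rank correlation [C, AC, DSS] is
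$$\xi=\frac1D\int \operatorname{Var}P(Y\ge y\mid X)\,\mu(dy),\qquad D=\int\operatorname{Var}\mathbf 1_{\{Y\ge y\}}\,\mu(dy).$$
Let $\tau=\sum_y\mu\{y\}^2$ be the probability of a tie. Objects belonging to $(Y_n,X_n)$ or $(\tilde Y,\tilde X)$ carry the same subscript or tilde. With $\Rightarrow$ denoting convergence in law, we consider five conditions:

- **(weak)** $(Y_n,X_n)\Rightarrow(Y,X)$;
- **(Markov)** $(Y_n,Y_n')\Rightarrow(Y,Y')$;
- **(conditional)** $\kappa_n\Rightarrow\kappa$, as random probability measures;
- **(adapted)** $(X_n,\kappa_n)\Rightarrow(X,\kappa)$;
- **(range)** $F_n\circ Q_n\to F\circ Q$ almost everywhere on $(0,1)$.

Testing against products of bounded continuous functions shows that (adapted) implies (conditional), which implies (Markov). In the same way, (adapted) implies $(Y_n,Y_n',X_n)\Rightarrow(Y,Y',X)$.

The best previous results that I know are the following.

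* **Ansari and Fuchs** [AF, Theorem 2.2] prove that (Markov) and (range) imply $\xi_n\to\xi$. Their Theorem 3.1 derives $(Y_n,Y_n',X_n)\Rightarrow(Y,Y',X)$ from (weak) and asymptotic equicontinuity of the conditional laws. Their Theorems 5.1 and 5.7 treat elliptical and $\ell_1$-norm symmetric laws under regularity conditions on the radial part.
* **Ansari and Wiesel** [AW] introduce the conditional Wasserstein distance, the Wasserstein version of (conditional). They prove stability results and estimation rates for many dependence measures, including ξ for uniform marginals.
* **Bücher and Dette** [BD, Proposition 2.3] show that, for bivariate laws with continuous marginals, every number in $[\xi,1]$ is a limit of $\xi_n$ under (weak).

## 2. New results

### A sharp continuity inequality

For two pairs put
$$e=\sup_y\inf_z\max\Big\{|F(y)-\tilde F(z)|,\ \big|P(Y\vee Y'\le y)-P(\tilde Y\vee\tilde Y'\le z)\big|\Big\}.$$

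**Theorem 1.** *For any two pairs,*
$$\tilde D\,|\tilde\xi-\xi|\le\Big(1-\frac\xi2\Big)(\tau-\tilde\tau)+11e.\tag{1}$$
*The factor $1-\xi/2$ cannot be replaced by a continuous function of ξ that is smaller at some point, even when $e=0$.*

*If $Y_n\Rightarrow Y$ and $Y_n\vee Y_n'\Rightarrow Y\vee Y'$, then $\liminf D_n>0$ and*
$$D_n|\xi_n-\xi|\le(1-\xi/2)(\tau-\tau_n)+o(1).$$
*In this situation (range) is equivalent to $\tau_n\to\tau$, and it holds automatically if $Y$ has no atoms.*

This contains [AF, Theorem 2.2], and it still gives a bound when (range) fails.

### All possible limits

Let $S$ be the closure of $F(\mathbb R)$, and let $\ell_S(t)=\max(S\cap[0,t])$. We define two functions $q_-,q_+$ on $[0,1]$. On $S$, both equal the continuous function $q$ determined by $q(F(y))=P(Y\vee Y'\le y)$. Every $u\notin S$ lies in $(a,b)=(F(y-),F(y))$ for a unique atom $y$. Put $A=P(Y<y\mid X)$ and $B=P(Y\le y\mid X)$, and set
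$$q_-(u)=\sup_{c\in\mathbb R}\Big\{cu+E\min_{A\le z\le B}(z^2-cz)\Big\},\qquad q_+(u)=\inf_{c\in\mathbb R}\Big\{cu+E\max_{A\le z\le B}(z^2-cz)\Big\}.$$
Let $g_\theta(u)=\theta u+(1-\theta)u^2$. Define $\xi_-$ and $\xi_+$ as the solutions $\theta$ of, respectively,
$$\int_0^1\min_{[\ell_S(t),\,t]}(q_--g_\theta)\,dt=0,\qquad \int_0^1\max_{[\ell_S(t),\,t]}(q_+-g_\theta)\,dt=0.\tag{2}$$
Lemma 7 shows that each equation has exactly one solution. Both numbers depend only on the law of $\kappa$.

**Theorem 2.** *Fix any pair $(Y,X)$. The set of possible values of $\lim\xi_n$ is exactly as follows.*

| Mode of convergence | with (range) | (range) not assumed |
|---|---|---|
| (weak) | $[\xi,1]$ | $[\xi_-,1]$ |
| (adapted), or (conditional) | $\{\xi\}$ | $[\xi_-,\xi_+]$ |
| (Markov) | $\{\xi\}$ | $\bigcup[\tilde\xi_-,\tilde\xi_+]$ |

*The union runs over all pairs with the same Markov product as $(Y,X)$, and it is an interval. Moreover,*
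$$\xi_-\le\xi\le\xi_+,\qquad \xi_+-\xi_-\ge\sum_y\mu\{y\}^3,$$
*and $\xi_-=\xi_+$ if $Y$ has no atoms.*

*Hence ξ is continuous at $(Y,X)$ under (Markov), (conditional) or (adapted) if and only if $Y$ has no atoms. It is continuous there under (weak) if and only if $Y$ has no atoms and $\xi=1$.*

The second row also holds for convergence in the adapted or conditional Wasserstein distance.

**Examples.** Let $Y$ be a fair coin. Under (Markov), the possible limits are exactly

* $[0,(11-\sqrt{21})/20]\approx[0,0.321]$ if $X$ is independent of $Y$;
* $[(\sqrt{21}-1)/10,1]\approx[0.358,1]$ if $X=Y$.

### Converses

**Theorem 3.**

*(a) Assume (weak). Then (Markov), (adapted) and $(Y_n,Y_n',X_n)\Rightarrow(Y,Y',X)$ are equivalent. If (range) also holds, each of them is equivalent to $\xi_n\to\xi$.*

*(b) Fix a pair $(Y,X)$ and non-degenerate laws $\mu_n\Rightarrow\mu$. Then (range) holds if and only if $\xi_n\to\xi$ for every sequence with $Y_n\sim\mu_n$ that satisfies (Markov). The same is true with (adapted) in place of (Markov).*

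Part (a) replaces the equicontinuity hypothesis of [AF, Theorem 3.1] by necessary and sufficient conditions. In particular, under (weak) with atomless $Y$, convergence of ξ alone forces convergence of every functional that is continuous under (adapted).

### Standard models

For $\mathbf Y=(Y_1,\dots,Y_r)$, the multi-response extension of ξ studied in [AF] is
$$T(\mathbf Y,X)=1-\frac{r-\sum_{i=1}^r\xi(Y_i,(X,Y_1,\dots,Y_{i-1}))}{r-\sum_{i=2}^r\xi(Y_i,(Y_1,\dots,Y_{i-1}))}.$$
It equals ξ when $r=1$.

**Theorem 4.** *Let $Z_n=(\mathbf Y_n,X_n)\Rightarrow Z=(\mathbf Y,X)$, where the law of $Z$ has no atoms. Suppose that either*

1. *all $Z_n$ are elliptical and $Z$ is not concentrated on an affine hyperplane, or*
2. *all $Z_n$ are $\ell_1$-norm symmetric.*

*Then $T(\mathbf Y_n,X_n)\to T(\mathbf Y,X)$.*

In the elliptical case, [AF] requires a fixed continuous radial law, or radial densities that are pointwise bounded and asymptotically uniformly equicontinuous. In the $\ell_1$ case it requires continuous radial laws. Here the radial laws may vary and may be discrete or singular.

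The hyperplane condition cannot be dropped. For independent standard normal $Y,N$ and $X_n=(N,N+Y/n)$, we have $\xi_n=1$ but $\xi=0$.

**Borrowed ideas.** Lemma 9 lifts a joint law to the law of $(X,\kappa)$ and uses convexity. This technique, and the use of strict convexity to obtain adapted convergence, come from weak optimal transport [BBP, BJMP]. Lemma 7 linearises a ratio as in [D]. Lemma 8 hides information at fine scales of the predictor, which is the idea behind the shuffles used in [AF, BD]. The main new ingredients are the extremal tie-breaking rules of Lemma 6 and the optimal partial splitting of atoms in Lemma 7.

## 3. A representation of ξ

Let $\mathcal K$ be the set of compact $K\subseteq[0,1]$ containing $0$ and $1$. It is compact in the Hausdorff metric. The *gaps* of $K$ are the components of $[0,1]\setminus K$, and $\tau(K)$ is the sum of their squared lengths. Put
$$\ell_K(t)=\max(K\cap[0,t]),\qquad r_K(t)=\min(K\cap[t,1]).$$
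Unless indicated otherwise, integrals are over $[0,1]$. Integrating gap by gap gives
$$\int\ell_K=\frac{1-\tau(K)}2,\qquad\int r_K=\frac{1+\tau(K)}2.\tag{3}$$
We use two elementary facts.

**(F1)** *If $K_n\to K$, then $\ell_{K_n}\to\ell_K$ and $r_{K_n}\to r_K$ almost everywhere.*

Indeed, each limit point of $\ell_{K_n}(t)$ lies in $K\cap[0,t]$ and is at least every $s\in K$ with $s<t$. So it equals $\ell_K(t)$ unless $t$ is the right endpoint of a gap. The argument for $r_K$ is symmetric.

**(F2)** *If $h\ge0$ is continuous on $K$ and $\int h(\ell_K)=0$, then $h=0$ on $K\setminus\{1\}$.*

Indeed, $\ell_K(t)\in[s,t]$ whenever $s\in K$ and $t\ge s$. So $h(s)>0$ with $s<1$ would make $h(\ell_K)$ positive on an interval.

For $K\ne\{0,1\}$, (F2) gives $D(K):=\int\ell_K(1-\ell_K)>0$. For $q\in C[0,1]$ define
$$\Xi(q,K)=\frac1{D(K)}\int\big(q(\ell_K)-\ell_K^2\big).$$
By (F1), the maps $\tau(\cdot)$, $D(\cdot)$ and $\Xi$ are continuous. Also
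$$\int(q-g_\theta)(\ell_K)=D(K)\big(\Xi(q,K)-\theta\big).\tag{4}$$

Now take a pair $(Y,X)$. Non-degeneracy means $S\neq\{0,1\}$. The gaps of $S$ are the intervals $(F(y-),F(y))$ for atoms $y$. They are also the maximal open intervals on which $Q$ is constant. For almost every $t$,
$$F(Q(t)-)=\ell_S(t),\qquad F(Q(t))=r_S(t).$$
By right-continuity, the values of $F$ at its continuity points are dense in $S$.

We use the distributional transform [R]. If $N$ has distribution function $H$ and $V$ is an independent uniform variable on $(0,1)$, then $H(N-)+V(H(N)-H(N-))$ is uniform, and its image under the quantile function of $H$ is almost surely $N$.

A *rank variable* for $Y$ is a uniform variable $U$ with $Y=Q(U)$ almost surely. One example is $U=F(Y-)+V\mu\{Y\}$. The *profile* of $U$ relative to $X$ is
$$q(u)=E[G(u)^2],\qquad\text{where } G(u)=P(U\le u\mid X).$$
Since $G$ is nondecreasing, $0\le G\le1$ and $EG(u)=u$, we have
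$$0\le q(v)-q(u)\le2(v-u)\qquad(u\le v).\tag{5}$$
Moreover, $G(F(y))=\kappa(-\infty,y]$ and $G(F(y-))=\kappa(-\infty,y)$. Hence $q(F(y))=P(Y\vee Y'\le y)$, so on $S$ every profile agrees with the function $q$ of Section 2. Substituting $y=Q(t)$ in the definition of ξ gives
$$\xi=\Xi(q,S),\qquad D=D(S),\qquad\tau=\tau(S).\tag{6}$$

**Lemma 5.** *Let $\mu_n\Rightarrow\mu$. Then every limit point of $(S_n)$ contains $S$, and $\liminf D_n>0$. The conditions (range), $\tau_n\to\tau$ and $S_n\to S$ are equivalent. They hold if μ has no atoms.*

*Proof.* We have $F_n(y)\to F(y)$ at continuity points, so every limit point $K$ contains $S$. Compactness and continuity of $D(\cdot)$ give $\liminf D_n>0$.

By (3) and dominated convergence, (range) implies $\tau_n\to\tau$. If $\tau_n\to\tau$, then for each limit point $K$ the functions $\ell_K\ge\ell_S$ have equal integrals, so they agree almost everywhere. Fact (F2) with $h=\operatorname{dist}(\cdot,S)$ gives $K=S$. Hence $S_n\to S$, and this implies (range) by (F1).

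If μ has no atoms, then $S=[0,1]$, so every limit point equals $S$. ∎

## 4. Proof of Theorem 1

**The inequality.** Choose profiles $q,\tilde q$, and write $\ell=\ell_S$ and $\tilde\ell=\ell_{\tilde S}$. The compact set $\Gamma=\{(s,q(s)):s\in S\}$ is the closure of the set of points $(F(y),P(Y\vee Y'\le y))$. So for each $s\in S$ there is $\tilde s\in\tilde S$ with
$$|s-\tilde s|\le e,\qquad |q(s)-\tilde q(\tilde s)|\le e.$$
By (5), $|q-\tilde q|\le3e$ on $S$.

The function $(\ell-\tilde\ell)^+$ vanishes on $\tilde S$. Let $(a,b)$ be a gap of $\tilde S$. The set $S$ does not meet $(a+e,b-e)$, so $(\ell-\tilde\ell)^+\le e$ on $(a,b-e)$. The rest of the gap has length at most $e$, and there $(\ell-\tilde\ell)^+\le b-a$. The gap therefore contributes at most $2e(b-a)$ to the integral, and $\int(\ell-\tilde\ell)^+\le2e$. By (3),
$$\int|\tilde\ell-\ell|=\int(\tilde\ell-\ell)+2\int(\ell-\tilde\ell)^+\le\frac{\tau-\tilde\tau}2+4e.$$

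Put $h=\tilde q-g_\xi$. The slopes of $\tilde q$ lie in $[0,2]$ and those of $g_\xi$ lie in $[\xi,2-\xi]$. Thus $h$ is $(2-\xi)$-Lipschitz. By (4) and (6), $\int(q-g_\xi)(\ell)=0$ and
$$\tilde D(\tilde\xi-\xi)=\int h(\tilde\ell)=\int\big(h(\tilde\ell)-h(\ell)\big)+\int(\tilde q-q)(\ell).\tag{7}$$
The absolute value of the right side is at most $(2-\xi)\big(\tfrac{\tau-\tilde\tau}2+4e\big)+3e$. This proves (1).

**Sequences.** Suppose that $Y_n\Rightarrow Y$ and $Y_n\vee Y_n'\Rightarrow Y\vee Y'$. A continuity point of $F$ is not an atom of $Y\vee Y'$. Hence the 1-Lipschitz functions $\operatorname{dist}(\cdot,\Gamma_n)$ tend to zero on a dense subset of the compact set Γ, and therefore uniformly on Γ. Thus $e_n\to0$. The remaining claims about sequences follow from Lemma 5.

**Sharpness.** Fix $x\in[0,1]$. Let $Y^0$ be uniform on $(0,1)$ and let $X^0=JY^0$, where $J$ is an independent Bernoulli variable with mean $x$. This pair has profile $g_x$, so its coefficient is $x$.

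For $0<\varepsilon<1$, let $(Y,X)$ be the mixture that equals

* $(Y^0,X^0)$ with probability $1-\varepsilon$;
* $(-2,-1)$ with probability $\varepsilon-\varepsilon^2$;
* $(-1,-1)$ with probability $\varepsilon^2$.

By the part already proved, $\xi\to x$ as $\varepsilon\to0$.

With an independent uniform $V$, put $\tilde X=X$ and $\tilde Y=Y+V\mathbf 1_{\{Y=-1\}}/n$, for any $n\ge1$. Let $(a,b)=(\varepsilon-\varepsilon^2,\varepsilon)$. Then $\tilde S=S\cup[a,b]$, and $U=F(Y-)+V\mu\{Y\}$ is a rank variable for both responses. Hence $\tilde q=q$, $e=0$ and $\tau-\tilde\tau=(b-a)^2$.

On $[a,b]$ we have $G(u)=\mathbf 1_{\{X=-1\}}u/\varepsilon$. So $q(u)=u^2/\varepsilon$ and $h'\ge2-\xi-4\varepsilon$ there. By (7),
$$\tilde D(\tilde\xi-\xi)=\int_a^b(h(t)-h(a))\,dt\ge\Big(1-\frac\xi2-2\varepsilon\Big)(\tau-\tilde\tau).$$
Letting $\varepsilon\to0$ proves sharpness at $x$. ∎

## 5. Extremal ways to split atoms

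Let $u$ lie in the gap $(a,b)$ of an atom $y$, and let $A,B$ be as in Section 2. Suppose that a random variable $Z$ satisfies $A\le Z\le B$ and $EZ=u$. Since $EZ^2=cu+E(Z^2-cZ)$ for every $c$,
$$q_-(u)\le EZ^2\le q_+(u).\tag{8}$$
Equality holds on the left if, for some constant $c$, $Z$ almost surely minimises $z^2-cz$ on $[A,B]$. Equality holds on the right if $Z$ almost surely maximises such a function.

The next lemma attains each bound for all $u$ simultaneously. Let $V,W$ be independent uniform variables, independent of $(Y,X)$.

**Lemma 6.** *There are rank variables $U_-,U_+$ for $Y$ whose profiles relative to $(X,W)$ are $q_-,q_+$. In particular $q_\pm$ are continuous. On each gap $(a,b)$ of $S$,*
$$q_+(u)-q_-(u)\ge(u-a)(b-u).\tag{9}$$

*Proof.* Put $U_\pm=F(Y)$ when $Y$ is not an atom. On $\{Y=y\}$, for an atom $y$ with gap $(a,b)$, we define $U_\pm$ below so that it is conditionally uniform on $(a,b)$. Then $(Y,U_\pm)$ has the law of $(Y,F(Y-)+V\mu\{Y\})$, so $U_\pm$ is a rank variable. Its profile equals $q$ on $S$, because $\mathcal L(Y\mid X,W)=\kappa$.

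It remains to compute the profile at $u=a+t(b-a)$ for $0<t<1$. Note that $P(Y=y\mid X,V,W)=B-A$.

*Lower profile.* Let $N=A+V(B-A)$, and let $H$ be its distribution function given $Y=y$. It is continuous, because $B>A$ almost surely on $\{Y=y\}$. On that event put $U_-=a+(b-a)H(N)$.

Choose $c$ with $H(c)=t$. On $\{Y=y\}$ the events $\{U_-\le u\}$ and $\{N\le c\}$ agree almost surely. Hence
$$P(U_-\le u\mid X,W)=A+(B-A)P(N\le c\mid X)=\min\{B,\max\{A,c\}\}.$$
This minimises $z^2-2cz$ on $[A,B]$, so its second moment is $q_-(u)$.

*Upper profile.* Now let $N=-(A+B)$, with distribution function $H$ given $Y=y$. The variable
$$\omega=H(N-)+W(H(N)-H(N-))$$
is a function of $(X,W)$, and it is uniform given $Y=y$. On $\{Y=y\}$ put $U_+=a+(b-a)\omega$. Then
$$Z:=P(U_+\le u\mid X,W)=A+(B-A)\mathbf 1_{\{\omega\le t\}}.$$
Let $-c$ be a $t$-quantile of $H$. If $A+B>c$, then $\omega\le t$, so $Z=B$. If $A+B<c$, then $\omega\ge t$. Since
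$$E[(B-A)\mathbf 1_{\{\omega=t\}}]=P(Y=y,\ \omega=t)=0,$$
we have $Z=A$ almost surely in this second case. Finally,
$$(B^2-cB)-(A^2-cA)=(B-A)(A+B-c).$$
So $Z$ maximises the convex function $z^2-cz$ on $[A,B]$, and $EZ^2=q_+(u)$.

*Proof of (9).* Apply (8) to $A+(B-A)\mathbf 1_{\{W\le t\}}$ and to $A+t(B-A)$. Their second moments differ by
$$t(1-t)E(B-A)^2\ge t(1-t)(b-a)^2=(u-a)(b-u).\qquad∎$$

Let $\mathcal K_S=\{K\in\mathcal K:K\supseteq S\}$. This set is compact. It is also path-connected, since the closed $s$-neighbourhoods of $K$ in $[0,1]$, $0\le s\le1$, join $K$ to $[0,1]$.

**Lemma 7.** *The equations (2) have unique solutions, namely*
$$\xi_-=\min_{K\in\mathcal K_S}\Xi(q_-,K),\qquad\xi_+=\max_{K\in\mathcal K_S}\Xi(q_+,K).$$

*Proof.* We claim that for every continuous $h$,
$$\max_{K\in\mathcal K_S}\int h(\ell_K)=\int_0^1\max_{[\ell_S(t),t]}h\;dt.$$
The inequality "$\le$" holds because $\ell_S(t)\le\ell_K(t)\le t$. For equality take
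$$K=\Big\{t:h(t)=\max_{[\ell_S(t),t]}h\Big\}.$$
This set contains $S$, and its complement is open in each gap of $S$, so $K\in\mathcal K_S$. Let $t$ lie in a gap $(a,b)$ of $S$, and let $s$ be the largest maximiser of $h$ on $[a,t]$. Then $s\in K$ and $K\cap(s,t]=\emptyset$. Thus $\ell_K(t)=s$, which proves the claim.

By the claim and (4), the second integral in (2) equals $\max_{K\in\mathcal K_S} D(K)(\Xi(q_+,K)-\theta)$. Since $D(K)>0$, it vanishes exactly when $\theta=\max_K\Xi(q_+,K)$. For the first equation, apply the claim to $h=g_\theta-q_-$. ∎

**Lemma 8.** *Let $U$ be a rank variable for $Y$, let ζ be any random vector, and let $q^\circ$ be the profile of $U$ relative to $(X,\zeta)$.*

*(i) For any non-degenerate laws $\mu_n\Rightarrow\mu$, there is a sequence satisfying (weak) with $Y_n\sim\mu_n$ and $\xi_n=\Xi(q^\circ,S_n)$. It satisfies (adapted) if ζ is independent of $(Y,X)$.*

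*(ii) For each $K\in\mathcal K_S$, the laws $\mu_n$ can be chosen with $S_n=K$ for all $n$.*

*Proof.* (i) Let $X$ take values in $\mathbb R^p$. Choose a Borel isomorphism ι from the Euclidean space containing $(X,\zeta)$ onto $[0,1)^p$, and put
$$Y_n=Q_n(U),\qquad X_n=\frac{\lfloor nX\rfloor+\iota(X,\zeta)}n.$$
The fractional part of $nX_n$ is $\iota(X,\zeta)$, so $\sigma(X_n)=\sigma(X,\zeta)$. By (6), $\xi_n=\Xi(q^\circ,S_n)$.

We have $Q_n\to Q$ outside a countable set, so $(Y_n,X_n)\to(Y,X)$ almost surely. Almost surely, the law $\mathcal L(U\mid X,\zeta)$ gives no mass to that countable set. Hence $\kappa_n\to\mathcal L(Y\mid X,\zeta)$ weakly, almost surely. This limit is κ when ζ is independent of $(Y,X)$.

(ii) Let $\mu_n$ be the law of $\psi_n(U)$, where $\psi_n=Q+\ell_K/n$. Clearly $\mu_n\Rightarrow\mu$. The function $\psi_n$ is nondecreasing, so it equals $Q_n$ outside a countable set. It is constant on each gap of $K$, because that gap lies in a gap of $S$. It is not constant on any open subinterval of $(0,1)$ that meets $K$. So $S_n$ and $K$ have the same gaps. ∎

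With the choice in (ii), $|Y_n-Y|\le1/n$ and $|X_n-X|\le\sqrt p/n$. For independent ζ, the sequence therefore also converges in the adapted and conditional Wasserstein distances.

## 6. Constraints on limits

In this section the predictors may take values in any one Polish space. The definitions of ξ, profiles and $q_\pm$ are unchanged.

**Lemma 9.** *Assume (weak), and suppose that profiles $q_n$ of the pairs $(Y_n,X_n)$ converge uniformly to $q_*$. Then:*

1. *$q_*\ge q_-$ on $[0,1]$.*
2. *If (adapted) holds, then $q_*\le q_+$ on $[0,1]$.*
3. *If $q_*=q$ on $S$, then (adapted) holds.*

*Proof.* The mean measures $E\kappa_n=\mu_n$ are tight. By Markov's inequality and Prokhorov's theorem, the laws of the $\kappa_n$ are tight. Fix $u\in[0,1]$. Every subsequence has a further subsequence along which
$$(X_n,\kappa_n,G_n(u))\Rightarrow(X,\kappa_*,Z)$$
on a suitable probability space. There we regard κ as the same measurable function of $X$ as before. By boundedness, $EZ=u$ and $EZ^2=q_*(u)$.

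For bounded continuous $f,g$,
$$E\Big[g(X)\int_{\mathbb R} f\,d\kappa_*\Big]=\lim E[g(X_n)f(Y_n)]=E\Big[g(X)\int_{\mathbb R} f\,d\kappa\Big].$$
Thus $E[\kappa_*\mid X]=\kappa$.

Let $z$ be a continuity point of $F$. Then $\kappa_*\{z\}=0$ almost surely, so $\kappa_n(-\infty,z]\Rightarrow\kappa_*(-\infty,z]$ jointly with the variables above. Since $q_n(F_n(z))=E[\kappa_n(-\infty,z]^2]$, we obtain
$$q_*(F(z))=E\big[\kappa_*(-\infty,z]^2\big]=q(F(z))+E\Big[\big(\kappa_*(-\infty,z]-\kappa(-\infty,z]\big)^2\Big].$$
So $q_*\ge q$ on $S$, with equality throughout $S$ if and only if $\kappa_*=\kappa$ almost surely. This applies to every subsequential limit, which proves assertion 3. It also proves assertions 1 and 2 on $S$, because (adapted) forces $\kappa_*=\kappa$.

Now let $u$ lie in the gap of an atom $y$. For continuity points $z<y<z'$ and large $n$, we have $F_n(z)<u<F_n(z')$. Therefore
$$\kappa_n(-\infty,z]\le G_n(u)\le\kappa_n(-\infty,z'].$$
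Pass to the limit, and then let $z\uparrow y$ and $z'\downarrow y$. This gives
$$\kappa_*(-\infty,y)\le Z\le\kappa_*(-\infty,y].$$
Hence $A\le E[Z\mid X]\le B$. Jensen's inequality and (8) give
$$q_*(u)\ge E\big[E[Z\mid X]^2\big]\ge q_-(u).$$
Under (adapted) we have $A\le Z\le B$, and (8) gives $q_*(u)\le q_+(u)$. ∎

## 7. Proofs of Theorems 2 and 3

Suppose that $Y_n\Rightarrow Y$. By (5), the Arzelà–Ascoli theorem and Lemma 5, every subsequence has a further subsequence along which
$$q_n\to q_*\text{ uniformly},\qquad S_n\to K\in\mathcal K_S,\qquad\xi_n\to\Xi(q_*,K).\tag{10}$$
Under (range), $K=S$.

### Proof of Theorem 2

**No other limits occur.** The two entries $\{\xi\}$ follow from Theorem 1.

Under (weak), Lemma 9 shows that the limit in (10) is at least $\Xi(q_-,K)$. This is at least $\xi_-$ by Lemma 7, and it equals ξ when $K=S$. Under (adapted), the limit is also at most $\Xi(q_+,K)\le\xi_+$.

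Under (conditional), replace the predictors $X_n,X$ by $\kappa_n,\kappa$. Since $\mathcal L(Y\mid\kappa)=\kappa$, and likewise for each $n$, this changes none of $\xi_n,\xi,\xi_\pm$. It turns (conditional) into (adapted), so the same bounds hold.

Under (Markov), tightness gives a subsequence with $\kappa_n\Rightarrow\tilde\kappa$. Let $\tilde X$ be the image of $\tilde\kappa$ under a Borel isomorphism onto $\mathbb R$, and let $\tilde Y$ have conditional law $\tilde\kappa$ given $\tilde X$. The Markov product of this pair is
$$E[\tilde\kappa\otimes\tilde\kappa]=\lim E[\kappa_n\otimes\kappa_n]=\mathcal L(Y,Y').$$
The subsequence satisfies (conditional) with limit $(\tilde Y,\tilde X)$, so $\lim\xi_n\in[\tilde\xi_-,\tilde\xi_+]$.

**All listed limits occur.** Let $J$ be a Bernoulli variable with mean λ, independent of $(Y,X,V,W)$.

First take $U=JU_++(1-J)U_-$ and $\zeta=(W,J)$. The profile is $\lambda q_++(1-\lambda)q_-$, and ζ is independent of $(Y,X)$. By Lemma 8, each number
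$$\Xi(\lambda q_++(1-\lambda)q_-,K),\qquad(\lambda,K)\in[0,1]\times\mathcal K_S,$$
is the constant value of $\xi_n$ along a sequence satisfying (adapted). These numbers form a connected set, and by Lemma 7 it contains $\xi_-$ and $\xi_+$. This proves the second row. Applying it to each pair with the given Markov product proves the third row.

Next take $U=U_-$ and $\zeta=(W,J,JU_-)$. When $J=1$ the predictor reveals $U$, so the profile is $\lambda u+(1-\lambda)q_-(u)$. Lemma 8 gives sequences satisfying (weak) with
$$\xi_n=\lambda+(1-\lambda)\Xi(q_-,K).$$
A minimising $K$ yields all of $[\xi_-,1]$. The choice $\mu_n=\mu$, for which $K=S$, yields all of $[\xi,1]$ with (range).

**The remaining claims.** Taking $K=S$ in Lemma 7 gives $\xi_-\le\xi\le\xi_+$. If $Y$ has no atoms, this is the only choice of $K$. Taking $K=[0,1]$ and using (9) gives
$$\xi_+-\xi_-\ge6\int(q_+-q_-)\ge\sum_y\mu\{y\}^3.$$
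By (6), ξ is determined by the Markov product. So all the intervals $[\tilde\xi_-,\tilde\xi_+]$ contain ξ, and their union is an interval. The continuity criteria now follow from the table and from $\xi_+\le1$. ∎

### The examples

Let $\varphi_c$ be the function that equals $2cu-u^2$ on $[0,\frac12]$ and is symmetric about $\frac12$. For $S=\{0,\frac12,1\}$ and $0\le c\le\frac12$,
$$\int_0^1\max_{[\ell_S(t),t]}\varphi_c\,dt=\Big(\frac{c^2}2-\frac{c^3}3\Big)+\Big(\frac c4-\frac1{24}+\frac{c^3}3\Big).$$
This vanishes at $c=(\sqrt{21}-3)/12$.

If $X$ is independent of $Y$, then $q_-(u)=u^2$, so $\xi_-=0$. On each gap, $q_+(u)=u^2+(u-a)(b-u)$. Thus $q_+-g_\theta=(1-\theta)\varphi_c$ with $c=\frac{1-2\theta}{4(1-\theta)}$, which gives $\xi_+=(11-\sqrt{21})/20$.

If $X=Y$, then $\xi_+=\xi=1$ and $q_-(u)=u^2+\min(u,1-u)^2$. Thus $q_--g_\theta=-(1+\theta)\varphi_c$ with $c=\frac\theta{2(1+\theta)}$, which gives $\xi_-=(\sqrt{21}-1)/10$.

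In both cases the Markov product determines the law of κ. Indeed, it forces the conditional probability of heads to have mean $\frac12$ and variance $0$ or $\frac14$, respectively. So the union in Theorem 2 reduces to $[\xi_-,\xi_+]$.

### Proof of Theorem 3

(a) We noted that (adapted) implies convergence of the triples, and this implies (Markov). Conversely, assume (Markov). At continuity points $y$ of $F$,
$$q_n(F_n(y))=P(Y_n\vee Y_n'\le y)\to q(F(y)).$$
So every $q_*$ in (10) equals $q$ on $S$. By Lemma 9, every subsequence has a further subsequence satisfying (adapted). Hence (adapted) holds.

Now assume (range). Theorem 1 shows that (Markov) implies $\xi_n\to\xi$. Conversely, if $\xi_n\to\xi$, then every $q_*$ in (10) satisfies $\int(q_*-q)(\ell_S)=0$. Lemma 9 gives $q_*\ge q$ on $S$. By (F2) and $q_*(1)=q(1)=1$, we get $q_*=q$ on $S$. So (adapted) follows as before.

(b) Sufficiency of (range) follows from Theorem 1. If (range) fails, Lemma 5 gives a subsequence with $S_n\to K\supsetneq S$. Apply Lemma 8(i) with $\zeta=W$, once with $U_-$ and once with $U_+$. This gives two sequences with response laws $\mu_n$, both satisfying (adapted).

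Along the subsequence, their coefficients tend to $\Xi(q_-,K)$ and $\Xi(q_+,K)$. By (9), $q_+>q_-$ on the nonempty set $K\setminus S$. By (F2) the two limits differ, so at least one of them is not ξ. ∎

## 8. Proof of Theorem 4

Let $d\ge2$ be the dimension of $Z$. The denominator of $T$ is at least 1. So it suffices to prove convergence of ξ for one response coordinate given $k<d$ other coordinates. Both classes of laws are closed under permutation of coordinates, so we may assume that the predictors are the first $k$ coordinates. Call the resulting pairs $(Y_n,X_n)$ and $(Y,X)$. It is enough to find, in each subsequence, a further subsequence with $\xi_n\to\xi$.

**Step 1: a convergent representation.** We claim that along a subsequence we may take
$$Z_n=m_n+R_nL_n\Theta,\qquad Z=m+RL\Theta.$$
Here $m_n\to m$, the matrices $L_n$ are lower triangular and converge to an invertible $L$, and $R_n\to R>0$ almost surely. The vector Θ is independent of $\mathcal G=\sigma(R,R_1,R_2,\dots)$. It is uniform on the Euclidean unit sphere in case 1 and on the unit simplex in case 2.

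In case 2 take $m_n=0$ and $L_n=I$. The radial parts $\|Z_n\|_1$ converge in law.

In case 1, $Z_n$ is not concentrated on a hyperplane for large $n$. Otherwise $\langle v_n,Z_n\rangle$ would be constant along a subsequence, for unit vectors $v_n\to v$, and then $\langle v,Z\rangle$ would be constant. So the standard representation of elliptical laws applies, with $L_n$ a Cholesky factor scaled to have operator norm 1.

The vectors $m_n$ are coordinatewise medians of a tight sequence, so they are bounded. For suitable unit vectors $w_n$ we have $|L_n\Theta|\ge|\langle w_n,\Theta\rangle|$, and the right side has the law of $|\Theta_1|$. Tightness of $Z_n-m_n$ therefore implies tightness of $R_n$. Pass to a subsequence along which $m_n$, $L_n$ and the laws of $R_n$ converge. The limit $L$ is invertible because $Z$ is not concentrated on a hyperplane.

In both cases $R>0$ almost surely, because $Z$ has no atom. Skorokhod's representation theorem, applied to the $R_n$, proves the claim.

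The vector $\Theta^{(k)}=(\Theta_1,\dots,\Theta_k)$ has a Lebesgue density, and so does each coordinate of $L\Theta$. In particular $Y$ has no atoms. By Theorem 1, it remains to prove (Markov).

**Step 2: convergence in total variation.** By triangularity, $X_n=\alpha_n(\Theta^{(k)})$ and $X=\alpha(\Theta^{(k)})$. Here the $\alpha_n$ are $\mathcal G$-measurable affine maps of $\mathbb R^k$ that converge almost surely to the invertible map α.

For continuous $f:\mathbb R\to[0,1]$, define the measures
$$\nu_n^f=E[f(Y_n);\,X_n\in\cdot\,],\qquad\nu^f=E[f(Y);\,X\in\cdot\,].$$
We claim that $\nu_n^f\to\nu^f$ in total variation. Replacing $f(Y_n)$ by $f(Y)$ changes $\nu_n^f$ by at most $E|f(Y_n)-f(Y)|$, which tends to zero.

Given $\mathcal G$, the measure $E[f(Y);\,\Theta^{(k)}\in\cdot\mid\mathcal G]$ is absolutely continuous and has mass at most 1. Its images under $\alpha_n$ converge in total variation to its image under α. For a continuous compactly supported density this follows from the change of variables formula, and the general case follows by $L^1$ approximation. Taking expectations and using dominated convergence proves the claim.

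**Step 3: the Markov products.** Let ρ be a probability measure dominating the laws of $X$ and all $X_n$. Write $h_n^f=d\nu_n^f/d\rho$ and $h^f=d\nu^f/d\rho$. Step 2 says that $h_n^f\to h^f$ in $L^1(\rho)$. For continuous $f,g:\mathbb R\to[0,1]$, with the convention $0/0=0$,
$$E[f(Y_n)g(Y_n')]=\int_{\mathbb R^k}\frac{h_n^f\,h_n^g}{h_n^1}\,d\rho.$$
On the convex cone $0\le s,t\le w$, the function $(s,t,w)\mapsto st/w$ is continuous, and its partial derivatives are bounded by 1 in absolute value where $w>0$. It is therefore Lipschitz. Hence
$$E[f(Y_n)g(Y_n')]\to E[f(Y)g(Y')].$$
This proves (Markov), and with it the theorem. ∎

## References

[AC] M. Azadkia, S. Chatterjee, A simple measure of conditional dependence, *Ann. Statist.* 49 (2021), 3070–3102.

[AF] J. Ansari, S. Fuchs, On continuity of Chatterjee's rank correlation and related dependence measures, arXiv:2503.11390.

[AW] J. Ansari, J. Wiesel, Dependence measures via adapted optimal transport: stability and rates of convergence, arXiv:2606.07354.

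[BBP] J. Backhoff-Veraguas, M. Beiglböck, G. Pammer, Existence, duality, and cyclical monotonicity for weak transport costs, arXiv:1809.05893.

[BD] A. Bücher, H. Dette, On the lack of weak continuity of Chatterjee's correlation coefficient, arXiv:2410.11418.

[BJMP] M. Beiglböck, B. Jourdain, W. Margheriti, G. Pammer, Approximation of martingale couplings on the line in the weak adapted topology, arXiv:2101.02517.

[C] S. Chatterjee, A new coefficient of correlation, *J. Amer. Statist. Assoc.* 116 (2021), 2009–2022.

[D] W. Dinkelbach, On nonlinear fractional programming, *Management Sci.* 13 (1967), 492–498.

[DSS] H. Dette, K. F. Siburg, P. A. Stoimenov, A copula-based non-parametric measure of regression dependence, *Scand. J. Stat.* 40 (2013), 21–41.

[R] L. Rüschendorf, On the distributional transform, Sklar's theorem, and the empirical copula process, *J. Statist. Plann. Inference* 139 (2009), 3921–3927.
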